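\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hh}{\hat{\mathfrak{h}}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\title[Godement's Criterion for Loop Groups]{On Deriving Godement's Criterion
for Loop Groups from Lattices in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Garland's convergence theorem for Eisenstein series
attached to maximal parabolic subgroups of loop groups. The proof counts
primitive vectors in plane lattices and makes no use of the constant term.
\end{abstract}
\maketitle

\begin{center}
\textsc{Introduction}
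\end{center}
\medskip

In [G], Garland induces cusp forms from the Levi factor of a maximal parabolic
subgroup $\hat P$ to a loop group $\hat G$, with a view to $L$-functions that
finite-dimensional groups do not reach. The resulting Eisenstein series exist
because of Theorem 3.2 of that paper, which says that
\[
\sum_{\gamma\in\hat\Gamma/\hat\Gamma\cap\hat P}a_{g\gamma}^{\nu}<\infty
\qquad\text{whenever }\nu(c)<-2h^\vee .
\]
Here $h^\vee$ is the dual Coxeter number; the other symbols are explained in
\S1. The deduction in [G] is brief, but its input, the convergence theorem for
the Borel subgroup, occupies two long papers. In [R] the constant term is
evaluated by the Gindikin--Karpelevich formula, which gives convergence almost
everywhere. In [AC] the exceptional set is removed by means of norm estimates
in highest weight modules.

Later work has mostly kept to this plan. Liu [Li] follows it over number
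fields. Lee, Liu and Oliver [LLO] remove the exceptional set quickly over
function fields, using subgroups of positive measure that are not available
over $\R$. For non-affine Kac--Moody groups, the authors of [CGLLM] bound the
series by iterated rank one sums along reduced words, but need a hypothesis on
the root system that can fail even in finite type.

In the present paper we prove Garland's theorem in its full range, for every
maximal parabolic, from the Iwasawa and Bruhat decompositions (Theorem 3.3).
The Borel case is proved along the way. Its terms are indexed by rational
flags. Each simple root places a flag among the primitive vectors of a plane
lattice of covolume one. If one of these vectors is long, we replace it by the
shortest vector of its lattice. Godement's criterion guarantees that all the
flags sent in this way to a given flag together contribute at most half as
much as that flag does. The series is therefore at most twice its sum over the
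flags with no long vector, and those are finite in number.

No measure on the group, adelic construction or estimate in a representation
is needed, and neither is the finite-dimensional Godement criterion. The same
descent also recovers the holomorphic continuation to
$\operatorname{Re}\nu(c)<-h^\vee$, which [G] obtains from Maass--Selberg
relations (Theorem 4.1).

Several ingredients are old. The replacement step is the basic move of
reduction theory and of the algorithm of [LLL]; see [RT] for split semisimple
groups and [LG] for loop groups. Formula (2.5) is known, and Lemma 2.3(ii) is a
qualitative form of the comparison of central and classical directions made by
Garland, Miller and Patnaik; for both see [GMP], \S3. Bounding a parabolic
series by a Borel series is the device that [G] takes from [GMRV], and our
version is close to the one in [CLL]. What appears to be new is the use of the
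replacement step to bound the whole series by finitely many of its terms
(Lemma 3.1).

\section{The Setting}

Let $\mathfrak g$ be a split simple Lie algebra of rank $l$, with real Cartan
subalgebra $\h$ and highest root $\alpha_0$. The associated untwisted affine
algebra has generators $e_i,f_i,h_i$, simple roots $\alpha_i$ and simple
reflections $s_i$, for $i\in I=\{1,\dots,l+1\}$. Put
\[
c=h_{\alpha_0}+h_{l+1},\qquad \hh=\h\oplus\R c,\qquad \hh^e=\hh\oplus\R D,
\]
where $D$ is the degree operator, and write $\bar H$ for the $\h$-component of
$H\in\hh^e$. We fix a Euclidean norm on $\h$ invariant under the finite Weyl
group. The roots of $\mathfrak g$ are extended by zero on $c$ and $D$. The
basic imaginary root $\iota=\alpha_0+\alpha_{l+1}$ vanishes on $\hh$ and has
$\iota(D)=1$. Every positive real root is of the form $\alpha+n\iota$, with
$\alpha$ a root of $\mathfrak g$ and $n\ge0$.

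A spectral parameter $\nu:\hh\to\C$ is extended by $\nu(D)=0$. So is the weight
$\rho$ defined by $\rho(h_i)=1$, for which $\rho(c)=h^\vee$ (this number is
called $g$ in [G]). If $w=s_{i_1}\cdots s_{i_p}$ is a reduced expression in the
affine Weyl group, the set $\Delta_w$ of positive roots made negative by $w$
consists of the $p=\ell(w)$ real roots
$\beta_j=s_{i_p}\cdots s_{i_{j+1}}\alpha_{i_j}$, and
\begin{equation}
\rho-w^{-1}\rho=\sum_{\beta\in\Delta_w}\beta \tag{1.1}
\end{equation}
([Ku], 1.3.14 and 1.3.22).

As in [G], let $\hat G_\C$ be the loop group acting on an integrable highest
weight module $V^\lambda$ of positive level. Let $\hat G$ be the stabilizer in
$\hat G_\C$ of the real form of $V^\lambda$, and $\hat\Gamma\subseteq\hat G$
that of its Chevalley lattice. With respect to a coherently ordered basis of
this lattice, $\hat B\subseteq\hat G$ and $\hat B_\C\subseteq\hat G_\C$ are the
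upper triangular subgroups, $\hat U\subseteq\hat B$ is the unipotent subgroup,
and $Z\subseteq\hat B$ is the group of diagonal elements with entries $\pm1$.
Finally, $\hat K\subseteq\hat G$ is the subgroup preserving the standard inner
product, and $\hat A=\exp\hh\cong\hh$. We take the following structural facts
from [LG] (see also [Ku], Chapter VI).

\begin{itemize}
\item[(a)] $\hat G=\hat K\hat A\hat U$ with uniqueness of expression,
$\hat B=Z\hat A\hat U$, and $Z\subseteq\hat K$. The group $\exp\hh^e$
normalizes $\hat G$ and $\hat U$ and commutes with $Z$.

\item[(b)] The triple $e_i,h_i,f_i$ integrates to a homomorphism
$\psi_i:SL_2(\C)\to\hat G_\C$, which maps $SL_2(\R)$, $SO(2)$, $SL_2(\Z)$ into
$\hat G$, $\hat K$, $\hat\Gamma$, respectively. Put $\chi_i(b)=\exp(be_i)$.
Then $\hat U=\chi_i(\R)\hat U_i$, where the subgroup $\hat U_i$ is normalized
by $\psi_i(SL_2(\R))$.

\item[(c)] $\hat G_\C$ is the disjoint union of the cells
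$C(w)=\hat B_\C w\hat B_\C$. If $\ell(s_iw)<\ell(w)$, then $C(w)$ is the
disjoint union of the sets $\chi_i(b)\dot s_iC(s_iw)$, $b\in\C$, where
$\dot s_i=\psi_i\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
\end{itemize}

We call the elements of $X=\hat\Gamma/\hat\Gamma\cap\hat B$ \emph{flags}, and
write $x_0$ for the identity coset. Put $\Gamma_i=\psi_i(SL_2(\Z))$.

\begin{lemma}
Let $\gamma\in\hat\Gamma\cap C(w)$ and let $w=s_{i_1}\cdots s_{i_p}$ be
reduced. Then $\gamma x_0=\gamma_1\cdots\gamma_px_0$ for some
$\gamma_j\in\Gamma_{i_j}$ not belonging to $\hat B$.
\end{lemma}

\begin{proof}
The case $p=0$ is clear. Otherwise let $i=i_1$, and let $b$ be the unique
complex number with $\gamma\in\chi_i(b)\dot s_iC(s_iw)$. Field automorphisms of
$\C$ act on $\hat G_\C$ through matrix entries. They fix $\gamma$ and
$\dot s_i$ and preserve each cell, so they fix $b$. Hence $b\in\Q$. Since
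$SL_2(\Z)$ is transitive on $\mathbb P^1(\Q)$, we have
$\chi_i(b)\dot s_i\in\gamma_1\hat B$ for some $\gamma_1\in\Gamma_i$, and
$\gamma_1\notin\hat B$. Now apply induction to
$\gamma_1^{-1}\gamma\in\hat\Gamma\cap C(s_iw)$.
\end{proof}

Fix $r>0$, a compact set $\Omega\subseteq\hat A$, and
$g\in\hat K\Omega\hat U$. \emph{All constants below may depend on $r$ and
$\Omega$, but are otherwise independent of $g$.} For $x=\gamma x_0$, define
$H(x)\in\hh-rD$ by
\begin{equation}
g\exp(-rD)\gamma\in\hat K\exp(H(x))\hat U. \tag{1.2}
\end{equation}
This depends only on $x$: an element of $\hat\Gamma\cap\hat B$ and its inverse
are integral triangular matrices, so $\hat\Gamma\cap\hat B\subseteq Z\hat U$.
The Borel Eisenstein series is $\sum_{x\in X}e^{\nu(H(x))}$. We set
\[
H_0=H(x_0),\qquad \hgt(x)=\rho(H(x)),\qquad
|x|_i=e^{\alpha_i(H(x))/2},\qquad \|x\|=\max_{i\in I}|x|_i,
\]
and call $\hgt(x)$ the \emph{height} of $x$.

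For $\theta\subsetneq I$, let $W_\theta$ be generated by the $s_i$,
$i\in\theta$, and let $\hat P_\theta=\hat BW_\theta\hat B=M_\theta\hat U_\theta$
be the corresponding parabolic with its Levi decomposition. Suppose that
$\theta$ omits exactly one index, so that $\hat P=\hat P_\theta$ is maximal.
One writes
\[
g\exp(-rD)\gamma\in\hat K\,m_{g\gamma}\exp(-rD)\,\hat U_\theta,\qquad
m_{g\gamma}\in M_\theta,
\]
and $a_{g\gamma}$ denotes the component of $m_{g\gamma}$ in $\exp(\R c)$, the
connected center of $M_\theta$. To express this through $H$, let $\h(\theta)$
be the span of the $h_i$, $i\in\theta$. Then $\hh=\h(\theta)\oplus\R c$, and we
may write
\begin{equation}
H(x)=Y(x)+z(x)c-rD,\qquad Y(x)\in\h(\theta). \tag{1.3}
\end{equation}
With $K_\theta=\hat K\cap M_\theta$ and $x=\gamma x_0$, the Iwasawa
decomposition of $M_\theta$ gives
\begin{equation}
m_{g\gamma}\in K_\theta\exp(Y(x)+z(x)c)\,(\hat U\cap M_\theta),\qquad
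a_{g\gamma}^\nu=e^{\nu(c)z(x)}. \tag{1.4}
\end{equation}

\section{The Convergence Theorem (Lattices and Galleries)}

For a lattice $L\subseteq\R^2$ of covolume one, let $\mathbb P(L)$ be the set
of its primitive vectors up to sign.

\begin{lemma}
\textup{(i)} A shortest element of $\mathbb P(L)$ has length at most $2$.

\textup{(ii)} Distinct $v,v'\in\mathbb P(L)$ satisfy $|v|\,|v'|\ge1$.

\textup{(iii)} For $T\ge1$, at most $\pi T^2$ elements of $\mathbb P(L)$ have
length $\le T$. Consequently, for $d>2$ and $R\ge1$,
\begin{equation}
\sum_{v\in\mathbb P(L),\ |v|>R}|v|^{-d}\le\frac{\pi d}{d-2}\,R^{2-d}. \tag{2.1}
\end{equation}
\end{lemma}

\begin{proof}
Part (i) follows from Minkowski's convex body theorem. If $\omega$ is the angle
between the lines of $v$ and $v'$, then $|v|\,|v'|\sin\omega=|\det(v,v')|\ge1$.
This proves (ii). It also shows that the lines of the vectors of length $\le T$
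are $T^{-2}$-separated in the circle of all lines, whose length is $\pi$. The
count follows, and the sum in (2.1) is at most
$d\int_R^\infty\pi T^2\,T^{-d-1}\,dT$.
\end{proof}

An \emph{$i$-panel} is a fibre of
$X\to\hat\Gamma/\hat\Gamma\cap\hat P_{\{i\}}$. By Lemma 1.1, the $i$-panel
through $\gamma x_0$ is $\gamma\Gamma_ix_0$.

\begin{lemma}
Each $i$-panel is in bijection with $\mathbb P(L)$ for some lattice $L$ of
covolume one, in such a way that $|x|_i$ is the length of the vector
corresponding to $x$. For $x,y$ in the same $i$-panel,
\begin{equation}
H(x)-H(y)=\log\bigl(|x|_i/|y|_i\bigr)\,h_i. \tag{2.2}
\end{equation}
\end{lemma}

\begin{proof}
Consider the panel $\gamma\Gamma_ix_0$. Write $H(\gamma x_0)=H'+\tau h_i$ with
$\alpha_i(H')=0$, so that $\exp H'$ commutes with the image of $\psi_i$. By
(1.2) and (b),
\[
g\exp(-rD)\gamma\in\hat K\exp(H')\,\psi_i(m)\,\hat U_i
\]
for some $m\in SL_2(\R)$. Multiplying on the right by $\psi_i(\delta)$,
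$\delta\in SL_2(\Z)$, replaces $m$ by $m\delta$. Let $v$ be the first column of
$m\delta$. The Iwasawa decomposition of $m\delta$ in $SL_2(\R)$ has diagonal
part $\operatorname{diag}(|v|,|v|^{-1})$, whence
\[
H(\gamma\psi_i(\delta)x_0)=H'+\log|v|\;h_i.
\]
Two elements $\delta$ give the same flag exactly when their first columns agree
up to sign. The lemma follows with $L=m\Z^2$, since $\alpha_i(h_i)=2$.
\end{proof}

We next record the two consequences of $\iota(H)=-r<0$ that will be needed.
First, $\iota$ is a combination of all the $\alpha_i$ with positive
coefficients. An upper bound for all the $\alpha_i(H(x))$ therefore gives a
lower bound for each of them, and there is a constant $C_0>0$ with
\begin{equation}
|\bar H(x)|\le C_0\log\max(\|x\|,2). \tag{2.3}
\end{equation}
Second, let $H\in\hh-rD$ and $|\bar H|\le M$. A positive real root
$\beta=\alpha+n\iota$ has $\beta(H)=\alpha(\bar H)-nr$. Thus the sum of
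$\max(0,\beta(H)+1)$ over all such $\beta$ is bounded by a constant $C(M)$, and
\begin{equation}
\sum_{\beta\in\Delta_w}\beta(H)\le C(M)-\ell(w)\qquad\text{for every }w.
\tag{2.4}
\end{equation}

\begin{lemma}
For every real $T$ and every $R\ge2$, the sets
\[
\textup{(i)}\ \ \{x\in X:\hgt(x)\le T\},\qquad\qquad
\textup{(ii)}\ \ \{x\in X:\|x\|\le R\}
\]
are finite. Their cardinalities, and the values of $H$ on them, are bounded
independently of $g$.
\end{lemma}

\begin{proof}
By Lemma 1.1, each flag $x$ is the end of a \emph{gallery}
$x_0,x_1,\dots,x_p=x$. Here $x_{j-1}$ and $x_j$ are distinct flags in one
$i_j$-panel, and $w=s_{i_1}\cdots s_{i_p}$ is reduced. Put
\[
t_j=\log\bigl(|x_j|_{i_j}|x_{j-1}|_{i_j}\bigr),
\]
which is nonnegative by Lemma 2.1(ii). Equation (2.2) says that
$H(x_j)=s_{i_j}H(x_{j-1})+t_jh_{i_j}$. Hence
\begin{equation}
H(x)=w^{-1}H_0+\sum_{j=1}^pt_j\beta_j^\vee, \tag{2.5}
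\end{equation}
where $\beta_j^\vee$ is the coroot of $\beta_j\in\Delta_w$.

(i) Apply $\rho$ to (2.5). Using $\rho(\beta_j^\vee)\ge1$, then (1.1) for
$w^{-1}$, and then (2.4) at $H_0$, we obtain
\[
\hgt(x)\ge\rho(H_0)-\sum_{\beta\in\Delta_{w^{-1}}}\beta(H_0)+\sum_jt_j
\ge p+\sum_jt_j-C
\]
for a constant $C$. So a bound on $\hgt(x)$ bounds $p$ and all the $t_j$. By
(2.5), applied to the initial segments of the gallery, it then bounds every
$H(x_j)$, and so every $|x_j|_{i_j}$. Lemma 2.1(iii) now leaves a bounded
number of choices at each of a bounded number of steps.

(ii) The coroots $w\beta_j^\vee$ are negative, so (2.5) gives
$\rho(wH(x))\le\rho(H_0)$. By (1.1),
\[
\hgt(x)=\rho(wH(x))+\sum_{\beta\in\Delta_w}\beta(H(x))
\le\rho(H_0)+\sum_{\beta\in\Delta_w}\beta(H(x)).
\]
If $\|x\|\le R$, the last sum is bounded above by (2.3) and (2.4). Thus (ii)
follows from (i).
\end{proof}

\section{The Convergence Theorem (Descent)}

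For each flag $x$ with $\|x\|\ge4$, choose an index $i=i(x)$ with
$|x|_i=\|x\|$. Choose also a flag $x^*$ in the $i$-panel of $x$ for which
$|x^*|_i$ is least. By Lemmas 2.1(i) and 2.2,
\begin{equation}
|x^*|_i\le2,\qquad H(x)-H(x^*)=\log\bigl(\|x\|/|x^*|_i\bigr)\,h_i. \tag{3.1}
\end{equation}
In particular $\hgt(x^*)<\hgt(x)$.

\begin{lemma}
Let $f$ be a positive function on $X$. Suppose that, for some $d>2$ and $C>0$,
\begin{equation}
f(x)\le C\,\|x\|^{-d}f(x^*)\qquad\text{whenever }\|x\|\ge4. \tag{3.2}
\end{equation}
Then, for an $R$ depending only on $C$, $d$ and $l$,
\[
\sum_{x\in X}f(x)\le2\sum_{\|x\|\le R}f(x)<\infty.
\]
\end{lemma}

\begin{proof}
Take $R\ge4$ so large that $(l+1)\,C\,\frac{\pi d}{d-2}\,R^{2-d}\le\frac12$.
Fix a flag $y$. If $x^*=y$, then $x$ lies in the $i(x)$-panel of $y$, and
$\|x\|$ is its length in that panel. There are $l+1$ panels through $y$, so
(3.2) and (2.1) give
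\[
\sum_{\|x\|>R,\ x^*=y}f(x)\le\tfrac12f(y).
\]
Let $S_T$ be the sum of $f$ over the flags of height at most $T$. It is finite
by Lemma 2.3(i). Group the terms with $\|x\|>R$ according to $x^*$, which also
has height at most $T$. This gives
\[
S_T\le\sum_{\|x\|\le R}f(x)+\tfrac12S_T.
\]
Subtract $\frac12S_T$ and let $T\to\infty$. The sum over $\|x\|\le R$ is finite
by Lemma 2.3(ii).
\end{proof}

Let $\nu$ be real, and suppose that $d=\min_i(-\nu(h_i))$ exceeds $2$. For
$f(x)=e^{\nu(H(x))}$, (3.1) gives
\[
f(x)/f(x^*)=\bigl(\|x\|/|x^*|_i\bigr)^{\nu(h_i)}\le2^d\,\|x\|^{-d}.
\]
This is (3.2). With the bounds of Lemma 2.3, we have the convergence theorem of
[R] and [AC]:

\begin{theorem}
If $\operatorname{Re}\nu(h_i)<-2$ for all $i\in I$, then
$\sum_{x\in X}|e^{\nu(H(x))}|$ is finite, and is bounded for
$g\in\hat K\Omega\hat U$.
\end{theorem}

Now let $\hat P=\hat P_\theta$ be maximal. By Lemma 1.1, each fibre of
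$X\to\hat\Gamma/\hat\Gamma\cap\hat P$ is connected by $i$-panels with
$i\in\theta$. By (2.2), the function $z$ of (1.3) is therefore constant on the
fibres. In each fibre choose a flag of least height, as Lemma 2.3(i) permits,
and let $X_\theta$ be the set of chosen flags. For $i\in\theta$, a flag
$x\in X_\theta$ has least height, and hence least length, in its $i$-panel. So
\begin{equation}
\alpha_i(H(x))\le2\log2\qquad(x\in X_\theta,\ i\in\theta). \tag{3.3}
\end{equation}

Let $\rho_\theta$ be half the sum of the positive roots of $M_\theta$. It is a
nonnegative combination of the $\alpha_i$, $i\in\theta$. The difference
$\rho-\rho_\theta$ vanishes on $\h(\theta)$ and takes the value $h^\vee$ at
$c$. From (1.3) and (3.3) we get, for a constant $C$,
\[
\hgt(x)=h^\vee z(x)+\rho_\theta(H(x))+r\rho_\theta(D)\le h^\vee z(x)+C
\qquad(x\in X_\theta).
\]
Suppose that $\sigma=-\operatorname{Re}\nu(c)/h^\vee$ is positive. Then (1.4)
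yields
\begin{equation}
|a_{g\gamma}^\nu|=e^{-\sigma h^\vee z(x)}\le e^{\sigma C}e^{-\sigma\hgt(x)}
\qquad(x=\gamma x_0\in X_\theta). \tag{3.4}
\end{equation}
For $\sigma>2$, the right side is summable over all of $X$, by Theorem 3.2 with
parameter $-\sigma\rho$. We have proved Theorem 3.2 of [G]:

\begin{theorem}
Let $\hat P=\hat P_\theta$ be any maximal parabolic, let $r>0$, and let
$\nu:\hh\to\R$ be linear with $\nu(c)<-2h^\vee$. Then for every $g\in\hat G$,
\[
\sum_{\gamma\in\hat\Gamma/\hat\Gamma\cap\hat P}a_{g\gamma}^\nu<\infty.
\]
The sum is bounded on $\hat K\Omega\hat U$ for each compact
$\Omega\subseteq\hat A$.
\end{theorem}

Let $\Gamma_\theta$ be the image of $\hat\Gamma\cap\hat P$ in $M_\theta$.
Consider a function $\varphi$ on $M_\theta$ that is invariant under the center,
under $K_\theta$ on the left, and under $\exp(-rD)\Gamma_\theta\exp(rD)$ on the
right. Then $\varphi(m_{g\gamma})$ depends only on the coset of $\gamma$, and
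one forms
\begin{equation}
E_\varphi(\nu)(g)=\sum_{\gamma\in\hat\Gamma/\hat\Gamma\cap\hat P}
\varphi(m_{g\gamma})\,a_{g\gamma}^\nu. \tag{3.5}
\end{equation}

\begin{corollary}
If $\varphi$ is bounded, in particular if it is a rapidly decreasing cusp form,
then \textup{(3.5)} converges absolutely for
$\operatorname{Re}\nu(c)<-2h^\vee$.
\end{corollary}

\begin{proof}
Apply Theorem 3.3 to $\operatorname{Re}\nu$.
\end{proof}

\section{The Holomorphic Continuation}

Suppose now that $\varphi$ is rapidly decreasing on Siegel sets. This means
that for all $N$ and $b$ there is a constant $C_{N,b}$ with
\begin{equation}
|\varphi(\exp(Y)u)|\le C_{N,b}\,e^{-N|\bar Y|} \tag{4.1}
\end{equation}
for all $u\in\hat U\cap M_\theta$ and all $Y\in\h(\theta)$ satisfying
$\alpha_i(Y)\le b$ for $i\in\theta$. (Note that $Y\mapsto|\bar Y|$ is a norm on
$\h(\theta)$, and that by periodicity $u$ may be taken in a compact set.) We
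show that this decay doubles the exponent in (3.2).

Let $\|x\|\ge4$ and $i=i(x)$, and put $\xi=\log\|x\|$, $\eta=\log|x^*|_i$. Then
$\xi-\eta\ge\xi/2$ by (3.1), and $\xi+\eta\ge0$ by Lemma 2.1(ii). For any
$H\in\hh-rD$,
\[
(\bar h_i,\bar H)=\tfrac12|\bar h_i|^2\bigl(\alpha_i(H)+r\alpha_i(D)\bigr)
\ge\tfrac12|\bar h_i|^2\,\alpha_i(H).
\]
Since $\bar H(x)-\bar H(x^*)=(\xi-\eta)\bar h_i$, it follows that
\[
|\bar H(x)|^2-|\bar H(x^*)|^2
=(\xi-\eta)\bigl(\bar h_i,\bar H(x)+\bar H(x^*)\bigr)
\ge\tfrac12|\bar h_i|^2\,\xi\,(\xi+\eta)\ge0.
\]
With (2.3), this gives $|\bar H(x^*)|\le|\bar H(x)|\le C_0\xi$. Dividing by
$|\bar H(x)|+|\bar H(x^*)|$, we find that
\begin{equation}
|\bar H(x)|-|\bar H(x^*)|\ge\kappa\,(\xi+\eta),\qquad
\kappa=\min_{j\in I}|\bar h_j|^2/(4C_0). \tag{4.2}
\end{equation}

For $\sigma>1$, consider
$f(x)=\exp\bigl(-\sigma\hgt(x)-\sigma\kappa^{-1}|\bar H(x)|\bigr)$. By (3.1)
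and (4.2),
\[
f(x)/f(x^*)\le e^{-\sigma(\xi-\eta)-\sigma(\xi+\eta)}=\|x\|^{-2\sigma}.
\]
Lemma 3.1 applies with $d=2\sigma$, so $\sum_Xf$ is finite and bounded
independently of $g$.

Take $\sigma=-\operatorname{Re}\nu(c)/h^\vee$ and $x=\gamma x_0\in X_\theta$.
By (3.3), the vector $Y=Y(x)$ satisfies the condition in (4.1) with
$b=r+2\log2$. Moreover $\bar Y=\bar H(x)$. Hence (1.4), (3.4) and (4.1), with
$N=\sigma/\kappa$, bound the corresponding term of (3.5) by a constant multiple
of $f(x)$. When $\sigma$ ranges over a compact interval, the modulus of each
term is at most the sum of its moduli at the two endpoints. We conclude:

\begin{theorem}
Let $\hat P$ be any maximal parabolic, and let $\varphi$ be rapidly decreasing.
For every $g\in\hat G$, the series \textup{(3.5)} converges absolutely, and
locally uniformly in $\nu$, in the region $\operatorname{Re}\nu(c)<-h^\vee$.
Its sum is holomorphic in $\nu$ there, and is bounded on $\hat K\Omega\hat U$,
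locally uniformly in $\nu$.
\end{theorem}

\section{Comparison with Earlier Results}

Theorem 3.3 and its corollary have the same hypotheses and range as their
counterparts in [G]. The threshold $2$ in Godement's criterion appears here as
the exponent in the count $\pi T^2$ of Lemma 2.1. In their proof, the affine
root system and the condition $r>0$ are needed for (2.3) and (2.4), and so for
the finiteness in Lemma 2.3.

The half-plane of Theorem 4.1 is the one reached in \S4 of [G]. There the
continuation is obtained as a locally integrable function, for cusp forms and
for parabolics not associate to any other standard parabolic. Theorem 4.1 holds
at every point and needs neither restriction. We have not rederived the
Maass--Selberg formula itself. For $\theta=\{1,\dots,l\}$ and spherical cusp
forms, [GMP] proves more than Theorem 4.1: the series is entire. That proof
uses exponential decay of cusp forms and reduces to the convergence theorem of
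[G], for which \S\S1--3 above may be substituted.

\section{Bibliography}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

[CGLLM] L. Carbone, H. Garland, K.-H. Lee, D. Liu and S. D. Miller, On the
convergence of Kac--Moody Eisenstein series, arXiv:2005.13636.

[CLL] L. Carbone, K.-H. Lee and D. Liu, Entirety of certain cuspidal Eisenstein
series on Kac--Moody groups, arXiv:2008.11559.

[LG] H. Garland, The arithmetic theory of loop groups, Inst. Hautes \'Etudes
Sci. Publ. Math. \textbf{52} (1980), 5--136.

[R] H. Garland, Certain Eisenstein series on loop groups: convergence and the
constant term, in Algebraic Groups and Arithmetic, Tata Inst. Fund. Res.,
Mumbai, 2004, 275--319.

[AC] H. Garland, Absolute convergence of Eisenstein series on loop groups, Duke
Math. J. \textbf{135} (2006), 203--260.

[G] H. Garland, On extending the Langlands--Shahidi method to arithmetic
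quotients of loop groups, arXiv:1009.4507.

[GMP] H. Garland, S. D. Miller and M. M. Patnaik, Entirety of cuspidal
Eisenstein series on loop groups, arXiv:1304.4913.

[GMRV] M. B. Green, S. D. Miller, J. G. Russo and P. Vanhove, Eisenstein series
for higher-rank groups and string theory amplitudes, arXiv:1004.0163.

[Ku] S. Kumar, Kac--Moody Groups, their Flag Varieties and Representation
Theory, Progr. Math. \textbf{204}, Birkh\"auser, Boston, 2002.

[LLO] K.-H. Lee, D. Liu and T. Oliver, Convergence of Kac--Moody Eisenstein
series over a function field, arXiv:2203.08628.

[LLL] A. K. Lenstra, H. W. Lenstra, Jr. and L. Lov\'asz, Factoring polynomials
with rational coefficients, Math. Ann. \textbf{261} (1982), 515--534.

[Li] D. Liu, Eisenstein series on loop groups, Trans. Amer. Math. Soc.
\textbf{367} (2015), 2079--2135.

[RT] B. Romano and J. A. Thorne, An LLL algorithm with symmetries,
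arXiv:2408.07012.

\endgroup
\end{document}
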